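\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathbf N}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Left projectivity and paracompactness]{Left projectivity of $C^*$-algebras of continuous fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\A$ be the $C^*$-algebra of a locally trivial continuous field over a locally compact Hausdorff space $\Omega$, and suppose that every fibre has a strictly positive element. We give a short proof that $\A$ is left projective if and only if $\Omega$ is paracompact. This contains a theorem of Cushing and Lykova, who required $\Omega$ to be finite-dimensional for one implication and placed a countability condition on the trivializations for the other.
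\end{abstract}

\maketitle

\section{Introduction}

Projectivity of a $C^*$-algebra as a Banach module over itself reflects the topology of the spaces attached to it. The model result is Helemskii's theorem that $C_0(\Omega)$ is projective exactly when $\Omega$ is paracompact \cite{He70}. Phillips and Raeburn \cite{PhR} and Lykova \cite{Ly} showed that a strictly positive element makes any $C^*$-algebra left projective; see \cite{He17} for related work on operator modules. Cushing and Lykova \cite[Theorem 6.15]{CL} brought these two results together for the algebra $\A$ of a locally trivial field $\U$ over $\Omega$ whose fibres have strictly positive elements (see also the thesis \cite{Cu}). Assuming $\dim\Omega\le\ell<\infty$, they proved that $\Omega$ is paracompact if and only if $\A$ is left projective and $\U$ is a disjoint union of $\sigma$-locally trivial fields, and that in this case $\HH^2(\A,X)=\{0\}$ for all right annihilator bimodules $X$.

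We prove their theorem by two short arguments, which need neither the dimension bound nor $\sigma$-local triviality (Theorem \ref{main}).

To obtain paracompactness, the proof in \cite{CL} turns a splitting $\rho$ of the multiplication map into a normalized function of two variables on each chart, checks that it is well defined, continuous and suitably decaying, applies a paracompactness criterion from \cite[Appendix A]{He89}, and patches the charts together. We keep the idea, due to Helemskii, of evaluating $\rho$ at pairs of points, but only ask where the result is non-zero. This one relation cuts $\Omega$ into open $\sigma$-compact pieces.

To obtain projectivity, the proof in \cite{CL} glues approximate identities chosen on different charts. The overlaps bring in the dimension, and convergence rests on quantitative inequalities from \cite{Ly}. We add up the strictly positive elements first and apply the functional calculus afterwards. The resulting elements commute, and each is orthogonal to all but at most two of the others. The series defining $\rho$ is then a finite sum on a dense set, and we get $\|\rho\|\le2$ in place of $16\ell^2$.

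Several ingredients are classical. Splittings of the form $a\mapsto\sum ae_i\otimes e_i$, estimated by averaging, go back to Helemskii \cite{He70,He89} and are used in \cite{Ly,CL}. Commuting approximate identities made from a strictly positive element come from Aarnes and Kadison \cite{AaKa}. The chain argument in Section \ref{necessity} is the usual one for decomposing a paracompact locally compact space. Algebras that decompose into $\sigma$-unital corners, as $\A$ does in Section \ref{sufficiency}, have recently been studied in $KK$-theory by Choi \cite{Ch}, who calls them para-unital.

Section \ref{definitions} fixes notation and constructs strictly positive sections. Section \ref{necessity} deduces paracompactness from projectivity. Section \ref{sufficiency} proves the converse and the full theorem. The proof quotes no earlier result on projectivity, not even the commutative or the $\sigma$-unital case.

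\section{Definitions and notation}\label{definitions}

Throughout, $\Omega$ is a locally compact Hausdorff space. We use the following textbook fact \cite[Chapter I, \S9.10, Theorem 5]{Bo}:
\begin{itemize}
\item[(T)] \emph{$\Omega$ is paracompact if and only if it is a disjoint union of open $\sigma$-compact subsets.}
\end{itemize}

A non-zero positive element $h$ of a $C^*$-algebra $B$ is \emph{strictly positive} if $\varphi(h)>0$ for every state $\varphi$. In that case $Bh$ is dense in $B$, because $h\in\overline{Bh}$ and every proper closed left ideal is annihilated by a state \cite[2.9.4]{Di}. Our convention excludes $B=\{0\}$. This is implicit in \cite[Theorem 6.15]{CL} too, since the zero field says nothing about its base space.

Let $\A$ be a $C^*$-algebra, $\A_+$ its unitization, $\ptp$ the projective tensor product of Banach spaces, and $\pi:\A_+\ptp\A\to\A$ the multiplication map. Let $\A$ act on the first tensor factor. A \emph{splitting} is a bounded linear map $\rho:\A\to\A_+\ptp\A$ such that
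\[
\rho(ab)=a\cdot\rho(b)\quad(a,b\in\A),\qquad \pi\circ\rho=\id_\A .
\]
The algebra $\A$ is \emph{left projective} if it has a splitting. A $C^*$-algebra is spanned by its squares, so every splitting takes values in $\A\ptp\A$.

A Banach $\A$-bimodule $X$ is \emph{right annihilator} if the right action is zero. For such $X$, the vanishing of the continuous Hochschild group $\HH^2(\A,X)$ means that every bounded linear map $f:\A\ptp\A\to X$ satisfying
\begin{equation}\label{cocycle}
a\cdot f(b\otimes c)-f(ab\otimes c)+f(a\otimes bc)=0\qquad(a,b,c\in\A)
\end{equation}
has the form $f(a\otimes b)=a\cdot g(b)-g(ab)$ with $g:\A\to X$ bounded and linear.

\subsection{Locally trivial fields}
Let $\U=\{\Omega,A_t,\Theta\}$ be a continuous field of $C^*$-algebras \cite[Chapter 10]{Di}, with fibres $A_t$ and continuous sections $\Theta$. The $C^*$-algebra $\A$ \emph{defined by} $\U$ consists of the $a\in\Theta$ for which $t\mapsto\|a(t)\|$ belongs to $C_0(\Omega)$, with the supremum norm. Put $\tau_t(a)=a(t)$.

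A \emph{chart} is an open set $V\subset\Omega$ over which the fibres can be identified with a single $C^*$-algebra $B$ so that the continuous sections over $V$ become the continuous maps $V\to B$. The field is \emph{locally trivial} if the charts cover $\Omega$. A compactly supported continuous map $V\to B$, extended by zero, is an element of $\A$. In particular each $\tau_t:\A\to A_t$ is then surjective, and hence open.

Following \cite{CL}, we call $\U$ \emph{$\sigma$-locally trivial} if $\Omega$ is covered by countably many open sets, each with closure inside a chart. When $\Omega$ is partitioned into open sets $W_\mu$, the field $\U$ is the \emph{disjoint union} of its restrictions $\U|_{W_\mu}$.

\begin{lemma}\label{section}
Let $\A$ be defined by a locally trivial field over $\Omega$ whose fibres have strictly positive elements. Let $S\subset W\subset\Omega$, with $S$ $\sigma$-compact and $W$ open. Then there is $h\in\A$, $0\le h\le1$, such that $h(t)$ is strictly positive for $t\in S$ and is zero for $t\notin W$.
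\end{lemma}

\begin{proof}
For $s\in S$ take a chart $V$ with $s\in V\subset W$, a strictly positive contraction $b$ in its fibre, and $f\in C_c(V)$ with $0\le f\le1$ and $f(s)=1$. Then $fb\in\A$ is strictly positive at each point of the open set $\{f>0\}$. Countably many such sets cover $S$. Let $k_1,k_2,\dots$ be the corresponding sections and put $h=\sum_n2^{-n}k_n$. This works, because an element that dominates a strictly positive element is strictly positive.
\end{proof}

\section{Paracompactness of $\Omega$ for left projective $C^*$-algebras of continuous fields}\label{necessity}

\begin{theorem}\label{nec}
Let $\A$ be defined by a locally trivial field over $\Omega$ whose fibres have strictly positive elements. If $\A$ is left projective, then $\Omega$ is paracompact.
\end{theorem}

\begin{proof}
Let $\rho$ be a splitting, and put
\[
\rho_{s,t}=(\tau_s\otimes\tau_t)\circ\rho:\A\to A_s\ptp A_t,
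\qquad
R=\{(s,t)\in\Omega\times\Omega:\rho_{s,t}\ne0\}.
\]
For $a\in\A$ we can write $\rho(a)=\sum_nx_n\otimes y_n$ with $x_n,y_n\in\A$ and $\sum_n\|x_n\|\|y_n\|<\infty$. Then
\begin{equation}\label{series}
\rho_{s,t}(a)=\sum_nx_n(s)\otimes y_n(t).
\end{equation}
On a product of two charts this is a uniformly convergent series of continuous maps into a fixed Banach space, so $R$ is open. Multiplication sends $\rho_{s,s}(a)$ to $a(s)$, and $A_s\ne\{0\}$, so $R$ contains the diagonal.

We claim that \emph{for every $\sigma$-compact $S\subset\Omega$ there is a $\sigma$-compact $S'\subset\Omega$ such that $s\in S$ and $(s,t)\in R$ imply $t\in S'$.} Take $h$ from Lemma \ref{section} with $W=\Omega$, write \eqref{series} for $a=h$, and let
\[
S'=\bigcup_{n,k\ge1}\{t:\|y_n(t)\|\ge1/k\}.
\]
This set is $\sigma$-compact. If $s\in S$ and $t\notin S'$, then $\rho_{s,t}(h)=0$. The identity $\rho_{s,t}(ab)=a(s)\cdot\rho_{s,t}(b)$ shows that $\rho_{s,t}$ vanishes on $\A h$, and also on the $C^*$-algebra $\ker\tau_s$, which is spanned by its squares. But
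\[
\A h+\ker\tau_s=\tau_s^{-1}\bigl(A_sh(s)\bigr)
\]
is dense in $\A$, since $h(s)$ is strictly positive and $\tau_s$ is open. So $\rho_{s,t}=0$, and the claim follows.

Call $s$ and $t$ \emph{linked} if both $(s,t)$ and $(t,s)$ lie in $R$, and \emph{equivalent} if a finite chain of links joins them. Each point is linked to all points in some neighbourhood of it. The equivalence classes are therefore open, and hence also closed. By the claim, the class of $s$ lies in the $\sigma$-compact set $\bigcup_nS_n$, where $S_0=\{s\}$ and $S_{n+1}=S_n'$. Being closed, the class is itself $\sigma$-compact. By (T), $\Omega$ is paracompact.
\end{proof}

The following example, which is not used later, shows that the strictly positive elements cannot be omitted from Theorem \ref{nec}.

\begin{example}
Let $\Omega=[0,\omega_1)$ with the order topology; this space is not paracompact. Let $Y$ be the topological sum of its compact open subsets $[0,\alpha]$, $\alpha<\omega_1$. Then $Y$ is paracompact, so $C_0(Y)$ is left projective by \cite{He70}. The fibre over $t$ of the natural map $Y\to\Omega$ is the discrete set $[t,\omega_1)$.

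This map is a trivial covering over each $[0,\beta]$. Indeed, choose distinct countable ordinals $\gamma_{\alpha,n}\ge\beta$ for $\alpha<\beta$, $n\ge1$, and put $\gamma_{\alpha,0}=\alpha$. For $t\le\beta$, map $[t,\omega_1)$ bijectively onto $[\beta,\omega_1)$ by sending $\gamma_{\alpha,n}$ to $\gamma_{\alpha,n+1}$ when $t\le\alpha<\beta$, $n\ge0$, and fixing all other points. Each condition $t\le\alpha$ is open and closed in $t$, so these bijections form a trivialization. Thus $C_0(Y)$ is defined by a locally trivial field over $\Omega$ with fibre $c_0(\omega_1)$.
\end{example}

\section{Left projectivity of $C^*$-algebras of continuous fields over paracompact spaces}\label{sufficiency}

\begin{theorem}\label{suff}
Let $\A$ be defined by a locally trivial field over $\Omega$ whose fibres have strictly positive elements. If $\Omega$ is paracompact, then $\A$ has a splitting of norm at most $2$.
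\end{theorem}

\begin{proof}
By (T), $\Omega$ is a disjoint union of open $\sigma$-compact sets $W_\mu$, $\mu\in\M$. Take $h_\mu$ from Lemma \ref{section} with $S=W=W_\mu$. For $n\in\NN=\{1,2,\dots\}$ define a continuous function $g_n\ge0$ on $[0,1]$ by
\[
g_n(0)=0,\qquad g_n(x)^2=\max\{0,\,1-|n-1/x|\}\quad(x>0).
\]
Then $g_mg_n=0$ for $|m-n|\ge2$, and $g_1^2+\dots+g_N^2\le1$, with equality on $[1/N,1]$. In particular $\sum_ng_n\le\sqrt2$.

For $i=(\mu,n)\in\M\times\NN$ put $e_i=g_n(h_\mu)\in\A$. For finite sets $F\subset\M\times\NN$, directed by inclusion, put
\[
u_F=\sum_{i\in F}e_i^2,\qquad \rho_F(a)=\sum_{i\in F}ae_i\otimes e_i\quad(a\in\A).
\]
At a point $t\in W_\mu$, only the values $e_{\mu,n}(t)=g_n(h_\mu(t))$ can be non-zero. Hence $0\le u_F\le1$, and for every choice of signs $\varepsilon\in\{-1,1\}^F$ the element $v_\varepsilon=\sum_{i\in F}\varepsilon_ie_i$ has norm at most $\sqrt2$. Averaging over the signs cancels the cross terms:
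\begin{equation}\label{bound}
\rho_F(a)=2^{-|F|}\sum_\varepsilon av_\varepsilon\otimes v_\varepsilon,
\qquad\text{so}\qquad\|\rho_F\|\le2.
\end{equation}

Next, $au_F\to a$ for each $a\in\A$. Indeed, let $t\in W_\mu$. Once $F$ contains $(\mu,1),\dots,(\mu,N)$, we have $\|h_\mu(t)(1-u_F(t))\|\le1/N$. Since $A_th_\mu(t)$ is dense in $A_t$, it follows that $a(t)(1-u_F(t))\to0$. So the functions $t\mapsto\|a(t)(1-u_F(t))a(t)^*\|$, which belong to $C_0(\Omega)$, decrease pointwise to zero. By Dini's theorem,
\[
\|a-au_F\|^2\le\|a(1-u_F)a^*\|\to0.
\]

Thus the elements $b=au_G$, with $a\in\A$ and $G$ finite, are dense in $\A$. For such $b$ we have $be_i=0$ for all but finitely many $i$, because $e_{\mu,m}e_{\nu,n}=0$ unless $\mu=\nu$ and $|m-n|\le1$. So the net $\rho_F(b)$ is eventually constant. By \eqref{bound}, the limit $\rho(a)=\lim_F\rho_F(a)$ therefore exists for every $a\in\A$, and $\|\rho\|\le2$. Each $\rho_F$ is a left module map, hence so is $\rho$, and $\pi(\rho(a))=\lim_Fau_F=a$.
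\end{proof}

We can now state the full result. The theorem of Cushing and Lykova consists of the implications (i) $\Leftrightarrow$ (ii) $\Rightarrow$ (iii) for finite-dimensional $\Omega$.

\begin{theorem}\label{main}
Let $\U$ be a locally trivial continuous field of $C^*$-algebras over an arbitrary locally compact Hausdorff space $\Omega$. Suppose that every fibre has a strictly positive element, and let $\A$ be the $C^*$-algebra defined by $\U$. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\Omega$ is paracompact;
\item[{\rm (ii)}] $\A$ is left projective, and $\U$ is a disjoint union of $\sigma$-locally trivial fields;
\item[{\rm (iii)}] $\HH^2(\A,X)=\{0\}$ for every right annihilator Banach $\A$-bimodule $X$;
\item[{\rm (iv)}] $\A$ is left projective.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Theorem \ref{suff} shows that $\A$ is left projective. Partition $\Omega$ into open $\sigma$-compact sets $W_\mu$. By regularity, each point of $W_\mu$ has an open neighbourhood whose closure lies in a chart contained in $W_\mu$. Countably many of these neighbourhoods cover $W_\mu$, so $\U|_{W_\mu}$ is $\sigma$-locally trivial. This proves (ii). Plainly (ii) implies (iv), and (iv) implies (i) by Theorem \ref{nec}.

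The equivalence of (iii) and (iv) is standard \cite[Proposition IV.2.10]{He89}; we include the verification. Let $\rho$ be a splitting and let $f$ satisfy \eqref{cocycle}. By linearity and continuity,
\[
f(a\otimes\pi(v))=f(a\cdot v)-a\cdot f(v)\qquad(v\in\A\ptp\A).
\]
Taking $v=\rho(b)$ and $g=-f\circ\rho$ gives $f(a\otimes b)=a\cdot g(b)-g(ab)$, which proves (iii). Conversely, give $X=\ker\pi$ the zero right action. The map $f(a\otimes b)=a\otimes b-1\otimes ab$ takes values in $X$ and satisfies \eqref{cocycle}. If $g:\A\to X$ is the map provided by (iii), then $a\mapsto1\otimes a-g(a)$ is a splitting.
\end{proof}

\begin{thebibliography}{11}

\bibitem{AaKa} J. F. Aarnes and R. V. Kadison. Pure states and approximate identities. \textit{Proc. Amer. Math. Soc.} \textbf{21} (1969), 749--752.

\bibitem{Bo} N. Bourbaki. \textit{General Topology, Chapters 1--4}. Springer-Verlag, Berlin, 1989.

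\bibitem{Ch} I. Choi. Analytic Kasparov product for non-separable $C^*$-algebras. arXiv:2610.40351 (2026).

\bibitem{Cu} D. Cushing. \textit{Homological properties of Banach and $C^*$-algebras of continuous fields}. PhD thesis, Newcastle University, 2015.

\bibitem{CL} D. Cushing and Z. A. Lykova. Projectivity of Banach and $C^*$-algebras of continuous fields. arXiv:1104.4935, version of 26 April 2011.

\bibitem{Di} J. Dixmier. \textit{Les $C^*$-alg\`ebres et leurs repr\'esentations}. Gauthier-Villars, Paris, 1969.

\bibitem{He70} A. Ya. Helemskii. A description of relatively projective ideals in the algebras $C(\Omega)$. \textit{Dokl. Akad. Nauk SSSR} \textbf{195} (1970), 1286--1289.

\bibitem{He89} A. Ya. Helemskii. \textit{The Homology of Banach and Topological Algebras}. Kluwer, Dordrecht, 1989.

\bibitem{He17} A. Ya. Helemskii. Projective quantum modules and projective ideals of $C^*$-algebras. arXiv:1705.07123 (2017).

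\bibitem{Ly} Z. A. Lykova. On homological characteristics of operator algebras. \textit{Moscow Univ. Math. Bull.} \textbf{41} (1986), 10--15.

\bibitem{PhR} J. Phillips and I. Raeburn. Central cohomology of $C^*$-algebras. \textit{J. London Math. Soc.} (2) \textbf{28} (1983), 363--375.

\end{thebibliography}

\end{document}
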